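\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ter}{\operatorname{Ter}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\arr}{\operatorname{arr}}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mg}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\be}{\mathbf e}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

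\title[Components of moduli of curves]{The number of irreducible components of moduli of singular curves and of $A_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth of the number of irreducible components of the moduli stack $\UU^{ns}_{g,n}$ of $n$-pointed curves of arithmetic genus $g$ whose marked points form a nonspecial ample divisor. In characteristic zero, for $n\ge g$ and $g$ large, the logarithm of this number is of order $g^2+n\log n$. The same holds for the corresponding moduli of $A_\infty$-structures. We also show that the stack of integral curves of genus $g$, its Gorenstein locus, and the Hilbert scheme of integral canonical curves have $\exp(\Theta(g^2))$ components.
\end{abstract}

\maketitle

\section*{Introduction}

The moduli space of smooth curves of genus $g$ is irreducible. Mumford \cite{Mum} discovered that this fails once arbitrary singularities are allowed: some components of the stack of integral curves contain no smooth curve. In this paper we find the order of growth of the number of components.

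For $n\ge g$ let $\UU^{ns}_{g,n}$ be the stack of reduced connected projective curves $C$ of arithmetic genus $g$ with distinct smooth points $p_1,\ldots,p_n$, such that $\mathcal O(p_1+\ldots+p_n)$ is ample and has no $H^1$. Let $\wt\UU^{ns}_{g,n}$ be the torsor of nonzero tangent vectors at the $p_i$. Every reduced connected projective curve occurs in one of these stacks. Polishchuk \cite[Thms.\ A, B]{P} proved that $\wt\UU^{ns}_{g,n}$ is a scheme, affine over the Grassmannian $G(n-g,n)$. He also identified it with the moduli scheme $\mathcal M_\infty$ of minimal $A_\infty$-structures on an explicit family of algebras $E_W$, $W\in G(n-g,n)$. Using Pinkham's examples, he noted that it can be reducible \cite[Rem.\ 1.2.3]{P}.

We write $\Irr(Z)$ for the number of irreducible components of $Z$. The ground field is algebraically closed of characteristic zero.

\medskip

\noindent
{\bf Theorem A.} {\it There are constants $c_1,c_2,g_0>0$ such that for all $n\ge g\ge g_0$,
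$$c_1(g^2+n\log n)\le \log\Irr(\UU^{ns}_{g,n})\le c_2(g^2+n\log n).$$
The same estimates hold for $\mathcal M_\infty$.}

\medskip

The term $n\log n$ accounts for the ways of distributing marked points on a reducible curve. The term $g^2$ has a different origin, and it is present already for integral Gorenstein curves.

\medskip

\noindent
{\bf Theorem B.} {\it There are constants $c_1,c_2,g_0>0$ such that for $g\ge g_0$ each of the following has at least $\exp(c_1g^2)$ and at most $\exp(c_2g^2)$ irreducible components:
\begin{enumerate}
\item[(i)] the stack of integral projective curves of arithmetic genus $g$;
\item[(ii)] its open substack of Gorenstein curves;
\item[(iii)] the locus of canonically embedded integral Gorenstein curves in the Hilbert scheme of $\mathbb P^{g-1}$;
\item[(iv)] the base of the miniversal deformation of the transversal union of $g$ cusps, $k\cdot 1+\bigoplus_{i=1}^g x_i^2k[[x_i]]$.
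\end{enumerate}}

\medskip

The upper bound for $\Irr(\UU^{ns}_{g,n})$ holds in any characteristic. Our proof of the lower bound of order $g^2$ needs characteristic zero. The constants $c_1$ and $c_2$ that we get are far apart.

Many nonsmoothable curves are known, through the work of Mumford, Pinkham \cite{Pin}, Greuel \cite{Gr} and Buchweitz. Stevens \cite{St} reviews this work and adds Gorenstein examples. Bozlee \cite{Bo} found nonsmoothable singularities in further ranges, and proved that in characteristic zero every component of the stack of reduced curves meets the smoothable one. For canonical curves of genus $5$ and $6$ see \cite{Li}. We know of no earlier determination of the growth of the number of components in any of the cases above.

Most of the components we construct cannot be told apart by the usual numerical data, such as the genera of the singularities and the conductors of their branches. These data take only $\exp(O(g\log g))$ values. Our components are instead distinguished by individual solutions of one Schubert problem. By the transversality theorem of Mukhin, Tarasov and Varchenko \cite{MTV}, a certain Schubert problem in $G(2m,52m)$ has at least $2^{m^2}$ distinct solutions. To each solution we attach a Gorenstein curve singularity with $\delta$-invariant $O(m)$. The main point is that every generization of this singularity still remembers the solution, up to $\exp(O(m\log m))$ possibilities.

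Several of the tools are known. The upper bound uses Ishii's varieties of subalgebras \cite{Ish} and the stratification of \cite{BGS}. Linear algebra is encoded by subspaces as in the work of von Staudt and von Neumann \cite{vN}. The use of the vanishing of deformations of negative weight to produce components goes back to Pinkham \cite{Pin} and Iarrobino--Emsalem \cite{IE}, and was developed by Jelisiejew \cite{Jel}. Our passage to a Gorenstein ring is a multibranch form of St\"ohr's doubling of numerical semigroups (see \cite{To}).

In Section \ref{strata-sec} we prove the upper bound and the lower bound of order $n\log n$. In Section \ref{square-sec} we turn solutions of the Schubert problem into subspaces $V\subset k^N$, and study the deformations of $V$ that preserve $\dim V^2$. In Section \ref{gor-sec} we pass from $V$ to a curve singularity and prove Theorems A and B.

\section{Curves with given numerical data}\label{strata-sec}

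\subsection{Varieties of subalgebras}

In this subsection and the next, $k$ is any algebraically closed field. Consider a reduced curve singularity with $r$ branches. The maximal ideal $\mg$ of its complete local ring is a subspace of $\prod_{j=1}^r t_jk[[t_j]]$. Its codimension $\gamma$ is the {\it genus} of the singularity. Let $\ell_j$ be the least integer $\ge 2$ such that $t_j^{\ell_j}k[[t_j]]\subset\mg$.

\begin{lem}\label{cond-lem}
One has $\sum_j(\ell_j-2)\le 2\gamma$.
\end{lem}

\begin{proof}
If $\ell_j\ge 3$ then $t_j^{\ell_j-1}\notin\mg$. Choose a linear form $\phi$ on $\prod t_jk[[t_j]]$ that vanishes on $\mg$ and on none of these elements. The bilinear form $\phi(ff')$ is an orthogonal sum over the branches. Its matrix on the $j$th branch is anti-triangular of rank $\ell_j-2$. Since $\mg$ is isotropic of codimension $\gamma$, the total rank is at most $2\gamma$.
\end{proof}

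Set $\fn=\bigoplus_j t_jk[t_j]/(t_j^{\ell_j})$. Let $\Ter(\gamma,\ell)$ be the variety of subspaces of codimension $\gamma$ in $\fn$ that are closed under multiplication.

\begin{lem}\label{ter-lem}
If $\sum_j(\ell_j-2)\le 2\gamma$ then
$$\dim\Ter(\gamma,\ell)\le\gamma(r+2\gamma),\qquad \Irr(\Ter(\gamma,\ell))\le(4\gamma+1)^2\,3^{32\gamma^2}.$$
\end{lem}

\begin{proof}
The first bound holds since $\dim\fn\le r+2\gamma$. For the second, write $\fn=\fn'\oplus\fn''$, where $\fn''$ collects the branches with $\ell_j=2$. Then $\fn\cdot\fn''=0$ and $d:=\dim\fn'\le 4\gamma$. For a subspace $\mg\subset\fn$ let $\mg_0=\mg\cap\fn'$, and let $\mg_1$ be the projection of $\mg$ to $\fn'$. The condition $\mg^2\subset\mg$ is equivalent to $\mg_1^2\subset\mg_0$.

Fix $d_0=\dim\mg_0$ and $d_1=\dim\mg_1$. There are at most $(d+1)^2$ choices. The possible $\mg$ form an open subset in a Grassmannian bundle over the variety of pairs $\mg_0\subset\mg_1$ with $\mg_1^2\subset\mg_0$. The latter variety is the image of the variety of dual bases $(v_i),(w_i)$ of $\fn'$ and $(\fn')^*$ satisfying $w_l(v_iv_j)=0$ for $i,j\le d_1$ and $l>d_0$. This last variety is cut out by equations of degree $\le 3$ in $2d^2$ variables. By B\'ezout's inequality \cite[Prop.\ 2.3]{HS}, it has at most $3^{2d^2}$ irreducible components.
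\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper-prop}
Let $n\ge g\ge 2$. Then $\wt\UU^{ns}_{g,n}$ is covered by the images of $\exp(O(g^2+n\log n))$ irreducible varieties. On each of these varieties the number $v$ of irreducible components of the curve is constant, and its dimension is at most $17n+g(v+3g)$.
\end{prop}

\begin{proof}
Let $(C,p_\bullet)$ be in $\UU^{ns}_{g,n}$. By ampleness, $v\le n$. Let $g_1,\ldots,g_v$ be the genera of the components of the normalization. For a singular point $q$ let $r_q$ be the number of branches and $\gamma_q$ the genus. Then
$$g=\sum_i g_i+\sum_q\gamma_q+b,\qquad b=\sum_q(r_q-1)-v+1\ge 0.$$
Hence $r_q\le v+g$. A singular point with $r_q=1$ has $\gamma_q\ge1$, so $\sum r_q\le 2(v+g)+g\le 5n$.

By the {\it type} of $(C,p_\bullet)$ we mean the incidences between components, singular points, branches and marked points, together with the numbers $g_i$, $\gamma_q$, $\ell_j$. By Lemma \ref{cond-lem}, a type is described by $O(n)$ integers of size $O(n)$. So there are $\exp(O(n\log n))$ types.

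Fix a type. The moduli spaces of smooth curves are irreducible. Hence there is an irreducible variety $S$ parametrizing, with repetitions, all choices of the following data: the normalization, the marked points and their tangent vectors, the points corresponding to the branches, and local parameters $t_j$ modulo $t_j^{\ell_j}$ at the latter points. We can take
$$\dim S\le 3g+2n+5n+(5n+2g)\le 17n.$$
Over $S\times\prod_q\Ter(\gamma_q,\ell)$ we have a flat family of curves. Its structure sheaf consists of the functions on the normalization whose jets over each $q$ lie in $k\cdot1+\mg_q$ (see \cite[Sec.\ 4]{BGS}). This family contains all curves of the given type. The required varieties are the irreducible components of the open subsets where these families lie in $\wt\UU^{ns}_{g,n}$. Since $\sum\gamma_q\le g$, both estimates follow from Lemma \ref{ter-lem}.
\end{proof}

\subsection{Components through the special curves}

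From now on the characteristic is zero.

\begin{prop}\label{marked-prop}
If $g\ge 200$ and $n\ge 200g$ then $\Irr(\UU^{ns}_{g,n})\ge\lceil n/3\rceil!$.
\end{prop}

\begin{proof}
Let $r=\lfloor n/2\rfloor$. We use the special curves $C_W$ of \cite[Prop.\ 1.1.2, Thm.\ 1.2.2]{P}, which form a section of $\wt\UU^{ns}_{g,r}\to G(r-g,r)$. The curve $C_W$ has $r$ irreducible components. The $i$th one has a coordinate $x_i$ on its normalization, with $x_i=0$ at the singular point and $x_i=\infty$ at $p_i$.

Given a permutation $\sigma\in S_r$, let $p_{r+\sigma(i)}$ be the point $x_i=1$. If $n$ is odd, let $p_n$ be the point $x_1=2$. Use the tangent vectors $\partial/\partial x_i$ at the new points. As $W$ varies in an open cell, we get an irreducible subset $Z_\sigma\subset\wt\UU^{ns}_{g,n}$ of dimension $g(r-g)$.

Let $Z$ be an irreducible component containing some $Z_\sigma$, and let $v$ be the number of components of its geometric generic curve. By Proposition \ref{upper-prop},
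$$v\ge r-4g-17n/g\ge n/3.$$
The components of the generic curve partition the marked points into $v$ nonempty blocks. Suppose two marked points lie on one component of a specialization. Then they belong to the same block, because the total space of a family over a discrete valuation ring is irreducible near each smooth point of the special fiber.

Thus every block meets $\{p_1,\ldots,p_r\}$, say in $r_1,\ldots,r_v$ points, and $Z$ contains at most $\prod r_i!\le(r-v+1)!$ of the subsets $Z_\sigma$. With $v_0=\lceil n/3\rceil$, the number of components is therefore at least $r!/(r-v_0+1)!\ge v_0!$.
\end{proof}

\section{Subspaces with a small square}\label{square-sec}

The numbers in Theorems A and B do not depend on the ground field, so we take it to be $\C$. In the rest of the paper $k$ denotes an arbitrary extension of $\C$, and $O=k[[z]]$. Objects defined over $\C$ are extended to $k$ without change of notation. A {\it summand} means a direct summand of a free $O$-module of finite rank.

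\subsection{Rigid arrangements of subspaces}

\begin{defi}
An {\it arrangement} is a finite-dimensional vector space $X$ with subspaces $X_1,\ldots,X_\kappa$ that span it. A {\it deformation} of it is a free $O$-module $\XX$ with summands $\XX_i$, reducing to $(X,X_\bullet)$ modulo $z$, such that every $\XX_i+\XX_j$ is a summand. A complex arrangement is {\it rigid} if, for every $k$, all its deformations are isomorphic to the constant one.
\end{defi}

In a deformation, $\XX_i+\XX_j$ and $\XX_i\cap\XX_j$ are summands reducing to $X_i+X_j$ and $X_i\cap X_j$. Hence all relations of the form
\begin{equation}\label{lattice-eq}
X_i\subset X_j,\qquad X_l=X_i+X_j,\qquad X_l=X_i\cap X_j
\end{equation}
remain valid for the $\XX_i$.

Fix $m\ge1$. Let $P$ be the space of complex polynomials in $x$ of degree $<52m$. For $a=1,\ldots,100$ let $F_a\subset P$ be the subspace of polynomials divisible by $(x-a)^{2m}$. Set
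$$\Sigma_m=\{Y\in G(2m,P)\ |\ \dim(Y\cap F_a)\ge m\ \text{ for } a=1,\ldots,100\}.$$

\begin{lem}\label{schubert-lem}
The set $\Sigma_m$ is finite and has at least $2^{m^2}$ elements.
\end{lem}

\begin{proof}
Each condition defines a Schubert variety for the square partition $(m^m)$, with respect to the flag given by the order of vanishing at $a$. The codimensions add up to $100m^2=\dim G(2m,52m)$. The theorem of \cite{MTV} says that Schubert varieties for such flags at distinct real points, with codimensions adding up to the dimension of the Grassmannian, meet transversally in finitely many points.

So $|\Sigma_m|$ is the intersection number. This equals the dimension of the space of invariants in $S^{\ot100}$, where $S$ is the irreducible $\mathrm{SL}_{2m}$-module with highest weight $(m^m)$. Since $S$ is self-dual, $|\Sigma_m|$ is the dimension of the endomorphism algebra of the module $S^{\ot50}$. In particular, it is at least the length of this module.

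By Weyl's formula,
$$\dim S=\prod_{i\le m<j\le 2m}\frac{m+j-i}{j-i}\ge(3/2)^{m^2},$$
while every irreducible constituent of $S^{\ot50}$ has dimension at most
$$\prod_{1\le i<j\le2m}\frac{50m+j-i}{j-i}\le\binom{52m}{2m}^{2m}\le(26e)^{4m^2}.$$
Finally, $(3/2)^{50}>6\cdot10^8$ and $(26e)^4<3\cdot10^7$.
\end{proof}

\begin{prop}\label{arr-prop}
There is an integer $\kappa\ge 3$, independent of $m$, with the following property. To each $Y\in\Sigma_m$ one can attach a rigid arrangement $X(Y)$ of $\kappa$ subspaces in $\C^{156m}$, whose dimensions do not depend on $Y$. For $Y\ne Y'$ the arrangements $X(Y)$ and $X(Y')$ are not isomorphic over any extension of $\C$.
\end{prop}

\begin{proof}
The operators
$$\varphi_1=\partial_x,\qquad \varphi_2=2x\partial_x-(52m-1),\qquad \varphi_3=x^2\partial_x-(52m-1)x$$
span a copy of $\mathfrak{sl}_2$ acting irreducibly on $P$. The operator $\psi_a=\varphi_3-a\varphi_2+a^2\varphi_1$ sends $(x-a)^i$ to $(i-52m+1)(x-a)^{i+1}$. It is a single nilpotent Jordan block, and $F_a$ is its only invariant subspace of codimension $2m$.

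Let $X=P^{\oplus3}$, with inclusions $\iota_i:P\to X$ and $P_i=\iota_i(P)$. For an operator $\varphi$ on $P$ put $G_{ij}(\varphi)=\{\iota_i(v)-\iota_j(\varphi v)\ |\ v\in P\}$. For $\{i,j,l\}=\{1,2,3\}$ and $F\subset P$ we have
\begin{align*}
G_{il}(\psi\varphi)&=(G_{ij}(\varphi)+G_{jl}(\psi))\cap(P_i+P_l),\\
G_{12}(\varphi+\psi)&=\bigl(((G_{12}(\varphi)+P_3)\cap(G_{13}(\psi)+P_2))+G_{23}(1)\bigr)\cap(P_1+P_2),\\
\iota_2(\varphi F)&=(G_{12}(\varphi)+\iota_1(F))\cap P_2.
\end{align*}
Also $G_{ij}(1)=G_{ji}(1)$, so the first formula lets us move the graph of an operator between any two positions $ij$.

Start with the subspaces
$$P_i,\quad G_{12}(1),\quad G_{23}(1),\quad G_{12}(\varphi_i),\quad G_{12}(\psi_a),\quad \iota_1(F_a),\quad \iota_1(Y).$$
Consider the commutation relations among the $\varphi_i$, the formulas for the $\psi_a$, and the inclusions $\psi_aF_a\subset F_a$. Their coefficients are integers independent of $m$. After moving negative terms to the other side, we can express them by a fixed finite number of relations \eqref{lattice-eq}. Let $X(Y)$ consist of the listed subspaces and of all the intermediate sums and intersections used in this way.

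Consider a deformation of $X(Y)$. The deformed $P_i$ give a direct sum decomposition. The deformed $G_{12}(1)$ and $G_{23}(1)$ identify its three terms. The other graphs deform to graphs of operators, which satisfy the same relations. We get a deformation of the $\mathfrak{sl}_2$-module $P$ over $O$, and by Whitehead's lemma we may assume that it is constant. The deformed $F_a$ is $\psi_a$-invariant, so it is constant too. The deformed $Y$ is then an $O$-point of the finite set $\Sigma_m$, hence it is constant. This proves rigidity.

An isomorphism $X(Y)\to X(Y')$ is given by an automorphism of $P$ commuting with $\mathfrak{sl}_2$. This is a scalar, so $Y=Y'$.
\end{proof}

\subsection{A subspace of a group algebra}\label{V-sec}

Let $(X,X_1,\ldots,X_\kappa)$ be an arrangement with $\kappa\ge3$ and $X\neq 0$. Choose bases of the $X_i$ and use them to identify $B=\bigoplus_iX_i^*$ with the algebra $k^M$, where $M=\sum\dim X_i$. Let $\varepsilon_i\in B$ be the idempotent of the $i$th summand. We regard $X^*$ as a subspace of $B$.

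Let $H_0$ be an $\F_2$-vector space with a basis $(\xi_i)$ of $2\binom\kappa2+4$ elements. Set
$$H=H_0\oplus\F_2^{20},\qquad\Gamma=\F_2^3\ot H,\qquad R=B[\Gamma]=\bigoplus_{a\in\Gamma}B\cdot[a].$$
The group $\Gamma$ depends only on $\kappa$, and $R\simeq k^N$ with $N=|\Gamma|\cdot M$.

We view $a\in\Gamma$ as a matrix, with column space $\col(a)\subset\F_2^3$ and row space $\row(a)\subset H$. We will constantly use the fact that
\begin{equation}\label{col-eq}
\col(a+y\ot\eta)=\col(a)+\lan y\ran\qquad\text{if }\eta\notin\row(a).
\end{equation}
Let $T\subset\Gamma$ be the set of matrices of rank $\le1$. Let $T_0$ consist of the matrices of rank one with row space in $H_0$, and let $T_1=T\setminus T_0$. Note that $0\in T_1$. The elements $\be_l\ot\xi_i\in T_0$, where $\be_1,\be_2,\be_3$ is the standard basis of $\F_2^3$, are the {\it matrix units}.

\begin{defi}\label{V-def}
Choose a matrix unit $s_0$ of the form $\be_1\ot\xi$. For each pair $i<j$ in $\{1,\ldots,\kappa\}$ choose matrix units $s_{ij}$ and $s'_{ij}$, of the forms $\be_2\ot\xi$ and $\be_3\ot\xi$ respectively. Use a different basis vector $\xi$ each time. We call the remaining matrix units {\it plain}. Define $V=\bigoplus_aV_a[a]\subset R$ by
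$$V_a=B\ \text{ for }a\in T_1,\qquad V_p=k\cdot1\ \text{ for plain }p,$$
$$V_{s_0}=X^*,\qquad V_{s_{ij}}=V_{s'_{ij}}=k\cdot 1+k\cdot(\varepsilon_i+\varepsilon_j),$$
and $V_a=0$ for all other $a$.
\end{defi}

For fixed $i$, at least two of the $\be_l\ot\xi_i$ are plain. For fixed $l$, at least three are plain. We write $V^2$ for the span of the products of two elements of $V$, and similarly for other products of subspaces.

\begin{lem}\label{V-lem}
(i) One has $(V^2)_h=0$ if $\rk h=3$. If $\rk h\le1$ then $h$ is a sum of two nonzero elements of $T_1$. If $\row(h)\not\subset H_0$ then $h$ is a sum of $\rk h$ nonzero elements of $T_1$ with row spaces in $\row(h)$; in particular, $(V^3)_h=B$.

\noindent
(ii) If $s,s'$ are matrix units and $\rk(s+s')=2$, then $(V^2)_{s+s'}=V_sV_{s'}$. If $s\in T_0$, $p$ is plain and $\rk(s+p)=2$, then $(V^2)_{s+p}=V_s$.

\noindent
(iii) One has $\{f\in R\ |\ fV\subset V\}=k$ and $\{f\in R\ |\ fV\subset V^2\}=V$.
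\end{lem}

\begin{proof}
(i) The first assertion is clear. For the second, write $y\ot\eta=y\ot\zeta+y\ot(\zeta+\eta)$ with $y\neq0$ and $\zeta\notin H_0+\lan\eta\ran$. For the third, choose a basis of $\row(h)$ outside $H_0$.

(ii) If a matrix of rank $2$ with row space in $H_0$ equals $a+b$, with $V_a,V_b\neq0$, then $a$ and $b$ are matrix units. This gives the first assertion, and the second one when $s$ is a matrix unit. Otherwise, an equality $s+p=a+b$ would make $s$ a matrix of rank one with exactly three nonzero entries. These entries lie in one row or one column, contradicting $\rk(a+b)=2$.

(iii) Both spaces are $\Gamma$-graded. Let $0\ne f\in B\cdot[u]$. By \eqref{col-eq}, there is $a\in T_1$ with $\rk(u+a)=\min(\rk u+1,3)$. Hence $fV\subset V$ forces $u=0$, and multiplying by a plain $[p]$ gives $f\in k$. Similarly, $fV\subset V^2$ forces $u\in T$. If $u\in T_1$ then $f\in V$. If $u\in T_0$ then $f\in V$ by (ii).
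\end{proof}

\begin{lem}\label{mult-lem}
Let $d,d':B\to B$ be linear maps such that $yd(x)+xd'(y)=0$ whenever $xy=0$. Then $d$ and $d'$ are multiplications by elements of $B$.
\end{lem}

\begin{proof}
For distinct primitive idempotents $x,y$, the two terms lie in $By$ and $Bx$. So both vanish.
\end{proof}

\subsection{Deformations preserving the dimension of the square}

\begin{prop}\label{tangent-prop}
Let $D:V\to R/V$ be a linear map of $\Gamma$-degree $u\ne0$. Assume that
$$\sum\bigl(x_iD(y_i)+y_iD(x_i)\bigr)\in V^2\quad\text{whenever}\quad x_i,y_i\in V,\ \ \sum x_iy_i=0.$$
Then $D$ is the multiplication by an element of $B\cdot[u]$.
\end{prop}

\begin{proof}
Write $D(v[a])=d_a(v)[a+u]$, where $d_a:V_a\to B/V_{a+u}$. Set $H_1=H_0+\row(u)$.

\medskip\noindent
{\bf Step 1}. Let $\Lambda$ be the set of $x\in\F_2^3$ with $\dim(\col(u)+\lan x\ran)\ge2$. We claim that for $x\in\Lambda$ and $\xi\notin H_1$, the map $d_{x\ot\xi}:B\to B$ is the multiplication by an element $c(\xi)$ independent of $x$.

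Call $x,y\in\Lambda$ adjacent if $\col(u)+\lan x,y\ran=\F_2^3$. The resulting graph is connected. Indeed, for $\rk u\ge2$ some vertex is adjacent to all vertices, and for $\rk u=1$ the graph is complete tripartite.

Let $x,y$ be adjacent and let $\xi,\eta$ be independent modulo $H_1$. Then $x\ot\xi+y\ot\eta+u$ has rank $3$, so $V^2$ vanishes in this degree. By Lemma \ref{mult-lem}, $d_{x\ot\xi}$ is the multiplication by some $c(x,\xi)$. The identity
$$x\ot\xi+y\ot\eta=(x+y)\ot\xi+y\ot(\eta+\xi)$$
gives $c(x,\xi)+c(y,\eta)=c(x+y,\xi)+c(y,\eta+\xi)$. Adding the same equation with $\eta$ replaced by $\eta+\xi$, we get $c(x,\xi)=c(x+y,\xi)$. As $y$ runs over the neighbors of $x$, so does $x+y$. The claim follows.

\medskip\noindent
{\bf Step 2}. Let $a=x\ot\xi\in T$ be such that $\rk(a+u)\ge2$. Choose $y$ with $\col(a+u)+\lan y\ran=\F_2^3$, and choose $\eta\notin H_1+\lan\xi\ran$. Then $x,y,x+y\in\Lambda$, and $a+y\ot\eta+u$ has rank $3$. The relation
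$$v[a]\cdot[y\ot\eta]=v[x\ot(\xi+\eta)]\cdot[(x+y)\ot\eta]$$
gives $d_a(v)=c(\xi+\eta)v$.

For $\xi\notin H_1$ and $x\in\Lambda$ this says that $c(\xi)=c(\zeta)$ for all $\zeta\notin H_1+\lan\xi\ran$. So $c$ is a constant. After subtracting the multiplication by $c[u]$, we have $d_a=0$ whenever $\rk(a+u)\ge2$.

\medskip\noindent
{\bf Step 3}. If $a+u\in T_1$ then the target of $d_a$ is zero. It remains to treat the case $a+u=s\in T_0$ with $V_a\ne0$. We look for a plain $p$ such that
$$\rk(s+p)=2,\qquad\rk(s+p+a)\ge2,\qquad a+p=b+b'\ \text{ with }b,b'\in T_1\setminus\{0\}.$$
If $a\in T_1$, any plain $p$ with $\rk(s+p)=2$ works, by \eqref{col-eq} and Lemma \ref{V-lem}(i). Now let $a=\be_l\ot\xi_i$ and $s=y\ot\eta$. If $y\ne\be_l$, take a plain $p=\be_l\ot\xi_j$ with $\xi_j\notin\lan\eta,\xi_i\ran$. If $y=\be_l$ then $\eta\ne\xi_i$, since $u\ne0$, and we take a plain $p=\be_{l'}\ot\xi_i$ with $l'\ne l$. In both cases $a+p$ has rank one, and the three conditions hold.

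The matrices $p+u=s+p+a$, $b+u=s+p+b'$ and $b'+u=s+p+b$ have rank $\ge2$. Hence $d_p=d_b=d_{b'}=0$. The relation $v[a]\cdot[p]=v[b]\cdot[b']$ now shows that $d_a(v)$ is represented by an element of $(V^2)_{s+p}=V_s$. Thus $d_a=0$.
\end{proof}

To a $\Gamma$-graded subspace $V'\subset R$ we attach the arrangement $\arr(V')$, formed by the space $(V'_{s_0})^*$ and the images of the $(\varepsilon_iB)^*$ in it. By construction, $\arr(V)=(X,X_\bullet)$. We use the same notation over $O$.

\begin{prop}\label{graded-prop}
Let $\VV\subset R\ot O$ be a summand reducing to $V$, such that $\VV^2$ is a summand. Then there is a unit $\lambda\equiv1 \bmod z$ in $R\ot O$ such that $\lambda\VV$ is $\Gamma$-graded. Moreover, $\arr(\lambda\VV)$ is a deformation of $(X,X_\bullet)$.
\end{prop}

\begin{proof}
Suppose that $\VV$ is graded modulo $z^i$, where $i\ge1$. Choose a graded summand $\VV'\equiv\VV \bmod z^i$. Modulo $z^{i+1}$, we obtain $\VV$ from $\VV'$ by the map $x\mapsto x+z^iD(x)$ for some $D:V\to R/V$. Let $D=\sum D_u$ be the homogeneous decomposition. Changing $\VV'$, we may assume that $D_0=0$.

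Let $q=\sum x_j\ot y_j\in V\ot V$ be homogeneous of degree $h$, with $\sum x_jy_j=0$. Put $D(q)=\sum(x_jD(y_j)+y_jD(x_j))$. Since $\VV^2$ is a summand, $q$ lifts to a relation in $\VV\ot\VV$. Reducing modulo $z^i$ and taking the component of degree $h$, we get a homogeneous lift of $q$ to $\VV'\ot\VV'$ whose image in $R\ot O$ has the form $z^iw$.

The corresponding element of $\VV\ot\VV$ maps to $z^i(w+D(q))$ modulo $z^{i+1}$. Since $\VV^2$ is a summand, $\overline w+D(q)\in V^2$. As $\overline w$ has degree $h$, we get $D_u(q)\in V^2$ for every $u\ne0$. By Proposition \ref{tangent-prop}, $D$ is the multiplication by some $f\in R$. So $(1-z^if)\VV$ is graded modulo $z^{i+1}$. The product of these corrections converges to the required $\lambda$.

Now assume that $\VV$ is graded. Fix $i<j$, and let $\varepsilon=\varepsilon_i+\varepsilon_j$, $\EE=\VV_{s_{ij}}$, $\EE'=\VV_{s'_{ij}}$. As in Lemma \ref{V-lem}(ii), the modules $\EE\EE'$ and $\VV_{s_0}\EE$ are graded pieces of $\VV^2$. So they are summands.

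Choose lifts $\mu\in\EE$ and $\mu'\in\EE'$ of $1$. The summands $\mu'\EE$, $\mu\EE'$ and $\EE\EE'$ all reduce to $k+k\varepsilon$, and the last contains the other two. So they are equal. Thus $\mu^{-1}\EE$ is a subalgebra of $B\ot O$. Idempotents lift uniquely, so $\mu^{-1}\EE=O+O\varepsilon$. Therefore
$$\mu^{-1}\VV_{s_0}\EE=\varepsilon\VV_{s_0}\oplus(1-\varepsilon)\VV_{s_0},$$
and $\varepsilon\VV_{s_0}$ is a summand. Dually, the image $\XX_i+\XX_j$ of $(\varepsilon B\ot O)^*$ in $\XX=\VV_{s_0}^*$ is a summand. Finally, each map $(\varepsilon_iB\ot O)^*\to\XX$ is injective modulo $z$, so each $\XX_i$ is a summand.
\end{proof}

\section{Gorenstein singularities}\label{gor-sec}

\subsection{The singularity attached to $V$}

We equip $R\simeq k^N$ with the trace pairing. Its $\Gamma$-graded pieces are mutually orthogonal. Set $W=(V^2)^\perp$ and
$$A=k\oplus Vt^2\oplus Wt^3\oplus V^2t^4\oplus V^\perp t^5\oplus Rt^6\oplus1^\perp t^7\oplus t^8R[t]\ \subset\ R[t].$$
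This is a $\mathbb Z\times\Gamma$-graded subalgebra. By Lemma \ref{V-lem}(i), $W_h=B$ for $\rk h=3$, and $W_h=0$ for $\rk h\le1$.

\begin{lem}\label{A-lem}
The algebra $A$ is generated by $Vt^2$ and $Wt^3$. It defines a Gorenstein curve singularity with $N$ branches and $\delta=4N$.
\end{lem}

\begin{proof}
Taking orthogonal complements in Lemma \ref{V-lem}(iii), we get $VW=V^\perp$ and $V\cdot V^\perp=1^\perp$. Every element of $\Gamma$ is a sum of two matrices of rank $3$, so $W^2=R$. Since $V$ and $W$ contain units, they generate the pieces of degree $\ge8$ as well.

The coefficient spaces of $t^j$ and $t^{7-j}$ are orthogonal complements of each other. So $\delta=4N$, and the conductor $t^8R[t]$ has colength $2\delta$ in $R[t]$. This is the Gorenstein condition.
\end{proof}

Let $K=R[t,t^{-1}]$ and $\theta=t\partial_t$. Since $K$ is a smooth localization of $A$, we have $\Der(A,K)=K\theta$ and an exact sequence
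\begin{equation}\label{T1-eq}
0\to\Der(A)\to K\theta\to\Der(A,K/A)\to T^1(A)\to0
\end{equation}
(cf.\ \cite[Sec.\ 1]{St}).

\begin{thm}\label{neg-thm}
One has $T^1(A)_j=0$ for $j<0$.
\end{thm}

\begin{proof}
Let $D:A\to K/A$ be a derivation of degree $(j,u)\in\mathbb Z\times\Gamma$, with $j<0$. We have to show that $D$ comes from $K\theta$. Write
$$D(v[a]t^2)=d_a(v)[a+u]t^{2+j},\qquad D(w[h]t^3)=d'_h(w)[h+u]t^{3+j}.$$
Set $H_1=H_0+\row(u)$. We call a matrix {\it generic} if it has rank $3$ and its row space meets trivially the span of $H_1$ and of the row spaces of the matrices chosen before it. The summand $\F_2^{20}\subset H$ leaves room for all such choices below. We omit the powers of $t$ when writing relations.

\medskip\noindent
{\bf Step 1}: $j=-1$. Here $d_a$ takes values in $B$, and $d'_h$ in $B/V_{h+u}$. On $A_5$ and $A_6$ the derivation takes values in $R/V^2$ and $R/V^\perp$, respectively. Let
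$$\mathcal G=\{h\in\Gamma\ |\ \rk h=\rk(h+u)=3\}.$$
If $h+a\in\mathcal G$, $v\in V_a$ and $w\in W_h$, the relation $v[a]\cdot w[h]=[0]\cdot vw[h+a]$ gives the following equality in $B$:
\begin{equation}\label{VW-eq}
vd'_h(w)+wd_a(v)=d'_{h+a}(vw)+vw\,d_0(1).
\end{equation}
Take $a=0$. By Lemma \ref{mult-lem}, for $h\in\mathcal G$ the map $d'_h$ is the multiplication by some $c_h\in B$.

Next take any $a\in T$, a generic $h$, and $w=1$. Adding the equations \eqref{VW-eq} for $h$ and for $h+a$, we get $d_a(v)=vd_0(1)$. After subtracting an element of $K\theta$, we may therefore assume that $D$ vanishes on $Vt^2$. Now \eqref{VW-eq} gives
\begin{equation}\label{shift-eq}
d'_h(w)=c_{h+a}w\qquad\text{for }a\in T_1,\ h+a\in\mathcal G,\ w\in W_h.
\end{equation}

Fix $a_0\in T_1$ with $\row(a_0)\not\subset H_1$, and let $h$ be generic. By Lemma \ref{V-lem}(i), $u+a_0$ is a sum of elements of $T_1$ with row spaces in $\row(u+a_0)$. Adding them to $h$ one at a time, we stay in $\mathcal G$. So $c_h=c_{h+u+a_0}$.

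On the other hand, $[h]\cdot[h+u+a_0]=[u+a_0]$ lies in $V^3$, so $D$ kills it. The value of $D$ on this product has $\Gamma$-degree $a_0$, and $(V^\perp)_{a_0}=0$. Hence $c_h+c_{h+u+a_0}=0$. Thus $c_h=0$ for generic $h$.

Now let $h$ be arbitrary with $W_h\ne0$, so that $\rk h\ge2$. Assume first that $\rk(h+u)\ge2$. Two planes do not cover $\F_2^3$, so there is $y_1\neq0$ with
$$\col(h)+\lan y_1\ran=\col(h+u)+\lan y_1\ran=\F_2^3.$$
Complete it to a basis $y_1,y_2,y_3$. Choose $\eta_1,\eta_2,\eta_3$ independent modulo $H_1+\row(a_0)+\row(h)$. Adding the $y_i\ot\eta_i$ to $h$ one at a time, we get elements of $\mathcal G$, the last of which is generic with respect to $a_0$. By \eqref{shift-eq}, $d'_h=0$.

If $h+u\in T_1$ there is nothing to prove. Let $h+u=s\in T_0$. Choose a plain $p=\be_l\ot\xi_i$ with $\be_l\notin\col(s)$ and $\xi_i\notin\row(h)+\row(s)$. Then $\rk(s+p)=2$ and $\rk(h+p)\ge2$. Choose a nonzero $a\in T_1$ such that $h'=h+p+a$ has rank $3$. Since $h'+u=s+p+a$ has rank $\ge2$, we have $d'_{h'}=0$. The relation $[p]\cdot w[h]=[a]\cdot w[h']$ shows that $d'_h(w)$ is represented by an element of $(V^2)_{s+p}=V_s$. So $d'_h=0$ in all cases, and $D=0$.

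\medskip\noindent
{\bf Step 2}: $j=-2$. Here $d'_h$ takes values in $B$. So does $d_a$ for $a\neq u$, while $d_u$ takes values in $B/k$. On $A_6$ the derivation takes values in $R/V^2$.

If $\rk h=3$ and $h'$ is generic, then $\rk(h+h'+u)=3$. By Lemma \ref{mult-lem}, $d'_h$ is the multiplication by some $c_h$. Let $h_1,h_2$ have rank $3$, let $h'$ be generic, and put $h''=h'+h_1+h_2$. Then
$$c_{h_1}+c_{h'}=c_{h_2}+c_{h''},\qquad c_{h_1}+c_{h''}=c_{h_2}+c_{h'}.$$
So $c_{h_1}=c_{h_2}$. After subtracting an element of $K\theta$, we have $d'_h=0$ for $\rk h=3$. For arbitrary $h$, the relation $w[h]\cdot[h']=w[h'']\cdot[h+h'+h'']$ with generic $h'$ and $h''$ gives $d'_h=0$.

Thus $D$ kills $A_6=W^2t^6$, and in particular all products of three elements of $Vt^2$. Let $a\in T$, $b=y\ot\eta$ and $b'=y'\ot\eta'$. Assume that $y,y'\ne0$, that $\eta,\eta'$ are independent modulo $H_1+\row(a)$, and that $\col(a+u)+\lan y,y'\ran=\F_2^3$. Then
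\begin{equation}\label{cubic-eq}
d_a(v)+vd_b(1)+vd_{b'}(1)=0.
\end{equation}

Take a basis $y_1,y_2,y_3$ of $\F_2^3$, let $y_4$ be its sum, and let $\eta_1,\ldots,\eta_4$ be independent modulo $H_1$. By \eqref{cubic-eq}, any three of the four elements $d_{y_i\ot\eta_i}(1)$ have sum zero. So they all vanish. Hence $d_{y\ot\eta}(1)=0$ whenever $y\neq0$ and $\eta\notin H_1$.

For $a\ne u$ we can find $b,b'$ as in \eqref{cubic-eq}, so $d_a=0$. Finally, choose plain $p,p'\ne u$ with $\rk(p+p')=2$. The product $v[u]\cdot[p]\cdot[p']$ shows that $d_u(v)$ is represented by an element of $(V^2)_{p+p'}=k$. So $D=0$.

\medskip\noindent
{\bf Step 3}: $j\le-3$. We first note that
\begin{equation}\label{colon-eq}
i\le0\ \text{ and }\ ft^i\cdot Vt^2\subset A\quad\Longrightarrow\quad ft^i\in A.
\end{equation}
For $i=0$ this is Lemma \ref{V-lem}(iii). For $i<0$ the assumption gives $fV\subset k$, so $f=0$. It follows that $\Der(A)_i=0$ for $i<0$, and $\Der(A)_0=k\theta$. Also $\Der(A)_1=0$, since $fW\subset V^2$ implies $f=0$: multiply each homogeneous component of $f$ by $[h]$ for a generic $h$.

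We argue by descending induction on $j$. For $x\in V$, the derivation $xt^2D$ is the image of $f_xt^{j+2}\theta$ for a unique $f_x\in R$. Since $1\in V$, we can subtract $f_1t^j\theta$ from $D$ and assume that $f_1=0$.

For $x,y\in V$, the element $(yf_x-xf_y)t^{j+4}\theta$ lies in $\Der(A)$, by \eqref{T1-eq}. Hence $yf_x-xf_y\in k$. Taking $y=1$ gives $f_x\in k$ for all $x$. Taking $y\notin\lan1,x\ran$ then gives $f_x=0$. So $Vt^2$ kills the values of $D$. On the generators of $A$ these values have degree $\le0$, and \eqref{colon-eq} gives $D=0$.
\end{proof}

\subsection{Generic fibers of deformations}

For a Noetherian local ring $(Q,\mg)$ let $\nu(f)=\lim_i\operatorname{ord}_{\mg}(f^i)/i$. We denote by $\gr Q$ the graded ring of the filtration by the ideals $\{f\ |\ 2\nu(f)\ge j\}$, $j\ge0$. It depends only on the isomorphism class of $Q$.

\begin{prop}\label{generic-prop}
Let $\mathcal C$ be a flat family of curves over $O$. Assume that the special fiber has a $k$-point with complete local ring $\widehat A$. Then the generic fiber has a rational point with the following property. There is a $\Gamma$-graded summand $\VV\subset R\ot O$ reducing to $V$, with $\arr(\VV)$ a deformation of $(X,X_\bullet)$, such that over any extension $L$ of $k((z))$ the complete local ring $Q$ of this point satisfies
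$$\gr Q\simeq A'\subset R_L[t],\qquad A'_2=\VV_Lt^2,\qquad A'_j=R_Lt^j\ \text{ for }j\ge8.$$
\end{prop}

\begin{proof}
{\bf Step 1}. Write $A=k[x]/(f)$, where the variables $x$ have weights $2$ and $3$, and $f=(f_i)$ is a row of homogeneous polynomials. Let $r$ be a matrix whose columns are homogeneous generators of the syzygies of $f$, of degrees $b_l$. Call a row $\Phi$ over $O[[x]]$ {\it positive} if $\Phi_i$ has weighted order $\ge\deg f_i$ in $x$. Call a matrix $\rho$ positive if $\rho_{il}$ has order $\ge b_l-\deg f_i$.

Let $\mathcal O$ be the complete local ring of $\mathcal C$ at the given point. We claim that $\mathcal O\simeq O[[x]]/(\Phi)$, where $\Phi$ and $\rho$ are positive lifts of $f$ and $r$ with $\Phi\rho=0$.

Suppose we have lifts $\wt x\in\mathcal O$ of the generators, and positive lifts $\Phi,\rho$, with
$$\Phi(\wt x)=z^e\phi,\qquad\Phi\rho=z^e\psi.$$
For $e=1$ we can take $\Phi=f$ and $\rho=r$. The entry $\psi_l$ has order $\ge b_l$. By flatness, $\overline\phi r=\overline\psi$ in $\widehat A$.

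Write $\overline\phi=\phi^-+\phi^+$, where $\phi_i^-$ is the part of degree $<\deg f_i$. Comparing degrees gives $\phi^-r=0$. So $\phi^-$ is a sum of elements of negative degree in $\operatorname{Hom}((f),A)$. By Theorem \ref{neg-thm}, $\phi^-=\sum_s v_s\,\partial f/\partial x_s$ with $v_s\in A$.

Replace $\wt x_s$ by $\wt x_s-z^ev_s$, and replace $\Phi$ by $\Phi-z^e\wt\phi$, where $\wt\phi$ is a positive lift of $\phi^+$ to $k[[x]]$. Then $\Phi(\wt x)\equiv0 \bmod z^{e+1}$. The $l$th entry of $\overline\psi-\wt\phi r$ lies in $(f)$ and has order $\ge b_l$. So this row equals $f\rho'$ with $\rho'$ positive. Replacing $\rho$ by $\rho-z^e\rho'$, we get $\Phi\rho\equiv0\bmod z^{e+1}$.

In the limit we obtain a surjection $O[[x]]/(\Phi)\to\mathcal O$ that is bijective modulo $z$. Since $\mathcal O$ is flat over $O$, it is an isomorphism.

\medskip\noindent
{\bf Step 2}. Let $\Phi^0$ and $\rho^0$ be the homogeneous parts of $\Phi$ and $\rho$ of degrees $\deg f_i$ and $b_l-\deg f_i$. They lift $f$ and $r$, and $\Phi^0\rho^0=0$. By the flatness criterion in terms of lifting relations, $\mathcal A=O[x]/(\Phi^0)$ is a flat graded deformation of $A$, and $\rho^0$ generates the syzygies of $\Phi^0$. Each column of $\rho^0$ is the initial part of a syzygy of $\Phi$. Hence $\Phi$ is a standard basis, and the graded ring of the weight filtration $F^\bullet$ on $Q=L[[x]]/(\Phi)$ is $\mathcal A\ot_OL$.

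The equations $x=0$ define a section of $\mathcal C$, and $Q$ is the complete local ring of $\mathcal C_L$ at the corresponding point.

\medskip\noindent
{\bf Step 3}. Let $\tau\in\mathcal A_2$ lift $t^2$. Multiplication by $\tau$ is injective modulo $z$. So it is split injective on each $\mathcal A_j$, and it is bijective for $j\ge8$. Thus the graded pieces of $\mathcal A[\tau^{-1}]$ are free of rank $N$, and this ring reduces to $K$.

Its part of degree zero is a finite flat deformation of $k^N$, so it is $R\ot O$. Any lift of $t$ of degree one is invertible. We obtain $\mathcal A\subset(R\ot O)[t]$, with $\mathcal A_j$ a summand for every $j$ and $\mathcal A_j=(R\ot O)t^j$ for $j\ge8$.

Write $\mathcal A_2=\VV t^2$. By Nakayama's lemma, $\mathcal A_4=\VV^2t^4$. So Proposition \ref{graded-prop} applies. The unit $\lambda$ found there has a square root. After rescaling $t$, we may assume that $\VV$ is graded and $\arr(\VV)$ is a deformation of $(X,X_\bullet)$.

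It remains to identify $F^\bullet$ with the filtration defining $\gr Q$. We have $\mg^i\subset F^{2i}$. Since $\mathcal A_{j+2}=\tau\mathcal A_j$ for $j\ge8$, we also have $F^{8+2i}\subset\mg^i$. The ring $\mathcal A\ot L$ is reduced, so $\operatorname{ord}_F(y^i)=i\operatorname{ord}_F(y)$ for $y\in Q$. Therefore $\operatorname{ord}_F=2\nu$.
\end{proof}

\subsection{Counting the components}

\begin{thm}\label{lower-thm}
There is $c>0$ with the following property. For all large $g$, the stack of integral Gorenstein curves of genus $g$ with very ample dualizing sheaf has at least $\exp(cg^2)$ irreducible components.
\end{thm}

\begin{proof}
Take $\kappa$ from Proposition \ref{arr-prop}, let $\Gamma$ be the corresponding group, and set
$$m=\lfloor g/(624\,\kappa\,|\Gamma|)\rfloor.$$
For $Y\in\Sigma_m$ apply the preceding constructions to $X(Y)$. The algebra $R$ is the same for all $Y$, and $N\le156\,\kappa\,|\Gamma|\,m\le g/4$.

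Choose $N$ points with local parameters on a smooth curve of genus $g-4N$, and glue them to form the singularity $\widehat A$. By Lemma \ref{A-lem}, we get an integral Gorenstein curve $C_Y$ of genus $g$. Its singularity is not planar, so $C_Y$ is not a double cover of $\mathbb P^1$. Hence its dualizing sheaf is very ample \cite[Thm.\ 1.6]{Ha}.

We claim that an irreducible component $Z$ contains $C_Y$ for at most $g\cdot N!$ values of $Y$.

If $C_Y$ lies in $Z$, there is a family over some $k[[z]]$ with special fiber $C_Y$, whose generic fiber maps to the generic point of $Z$. Over a large algebraically closed extension $L$ of $\C$, these finitely many generic fibers become one curve $C$. By Proposition \ref{generic-prop} and the rigidity of $X(Y)$, each such $Y$ gives a singular point $q_Y\in C$ and an isomorphism
$$\gr\widehat{\mathcal O}_{C,q_Y}\simeq A'_Y\subset R_L[t].$$
The part of $A'_Y$ of degree two is $V'_Yt^2$, where $V'_Y$ is $\Gamma$-graded and $\arr(V'_Y)\simeq X(Y)_L$. Like $V$, the space $V'_Y$ vanishes in degrees outside $T$ and equals $B_L$ in degrees from $T_1$.

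The integral curve $C$ has at most $g$ singular points. Fix one of the form $q_{Y_0}$, and consider all $Y$ with $q_Y=q_{Y_0}$. The graded isomorphism $A'_{Y_0}\to A'_Y$ extends to the normalization $R_L[t]$. So it is given by an element $\sigma_Y\in\operatorname{Aut}(R_L)=S_N$ and a rescaling of $t$ by a unit of $R_L$.

Suppose that $\sigma_Y=\sigma_{Y'}$. Then $V'_{Y'}=\lambda V'_Y$ for a unit $\lambda=\sum\lambda_u[u]$. Both spaces are graded, so $\lambda_u[u]V'_Y\subset V'_{Y'}$ for each $u$. For $u\ne0$ there is $a\in T_1$ with $a+u\notin T$, so $\lambda_u=0$. Thus $\lambda$ is a unit of $B_L$. It commutes with the $\varepsilon_i$, so $\arr(V'_Y)\simeq\arr(V'_{Y'})$. By Proposition \ref{arr-prop}, $Y=Y'$. This proves the claim.

By Lemma \ref{schubert-lem}, there are at least $2^{m^2}/(g\cdot g!)$ components. Since $\kappa$ and $\Gamma$ do not depend on $g$, the theorem follows.
\end{proof}

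\begin{proof}[Proof of Theorems A and B]
Integral curves form an open substack of $\UU^{ns}_{g,n}$. On an integral curve of genus $g$, a general collection of $n\ge g$ smooth points is nonspecial. So this substack maps onto the stack of integral curves by a smooth morphism with irreducible fibers, and the two stacks have the same number of components.

Proposition \ref{upper-prop} gives the upper bound in Theorem A. Taking $n=g$, we get the upper bounds in Theorem B(i),(ii). Theorem \ref{lower-thm} gives the lower bounds in Theorem B(i),(ii), and shows that $\log\Irr(\UU^{ns}_{g,n})\ge cg^2$ for $n\ge g$ and large $g$.

If $n<200g$ then $n\log n=O(g\log g)$, and this suffices for Theorem A. If $n\ge200g$ we combine it with Proposition \ref{marked-prop}. The assertion about $\mathcal M_\infty$ follows from the isomorphism $\mathcal M_\infty\simeq\wt\UU^{ns}_{g,n}$ of \cite[Thm.\ B]{P}.

The locus in Theorem B(iii) is a $\mathrm{PGL}_g$-torsor over the stack of Theorem \ref{lower-thm}, so it has the same number of components.

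For Theorem B(iv) we use two facts from \cite{P} in the case $n=g$. First, $\wt\UU^{ns}_{g,g}$ is the spectrum of a positively graded algebra, and its vertex is the transversal union $C_0$ of $g$ cuspidal curves \cite[Thm.\ 1.2.2]{P}. Second, the map from deformations of $(C_0,p_\bullet,v_\bullet)$ to deformations of the affine curve $C_0\setminus\{p_1,\ldots,p_g\}$ is smooth \cite[proof of Prop.\ 2.3.9, Step 2]{P}. Hence the completion of $\wt\UU^{ns}_{g,g}$ at the vertex is a power series ring over the miniversal base ring of the singularity of $C_0$. The minimal primes of a positively graded algebra are homogeneous, and they remain prime in the completion. So the miniversal base has exactly $\Irr(\UU^{ns}_{g,g})$ components, and Theorem A applies.
\end{proof}

\end{document}
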